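\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conctheorem}{Concordance Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

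\title{A 4-ball Cork Theorem for Exotic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cork theorem for surfaces. If two closed, connected surfaces in a closed, simply-connected 4-manifold are topologically isotopic, then one is obtained from the other by cutting out a 4-ball and regluing it by a diffeomorphism that fixes the link of intersection pointwise. The ball meets the surface in disks, and in a single disk if the 4-manifold has a handle decomposition without 1-handles. The same holds for any two oriented surfaces of equal genus in a primitive homology class. As a consequence, we determine exactly which exotic pairs of primitively embedded orientable surfaces are related by a transverse surface cork diffeomorphic to the 4-ball. This answers a question of Zhang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

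The cork theorem of Curtis--Freedman--Hsiang--Stong \cite{CFHS} and Matveyev \cite{Mat} says that homeomorphic closed, simply-connected, smooth 4-manifolds differ only in how one compact contractible piece is glued in. Gompf \cite{Gom} later found a cork for which the powers of one gluing map give infinitely many smooth structures.

Zhang \cite{Zha} recently introduced corks for a surface $F$ in a 4-manifold $X$. Two pairs $(X,F_0)$ and $(X,F_1)$ form an \emph{exotic pair} if they are homeomorphic but not diffeomorphic. A \emph{transverse surface cork} for $(X,F)$ consists of a compact contractible 4-manifold $C\subset X$ transverse to $F$ and a diffeomorphism $f$ of $\partial C$ fixing the link $F\cap\partial C$ pointwise, such that regluing $C$ by $f$ preserves $X$ and produces an exotic copy $(X_f,F)$ of $(X,F)$. It is \emph{planar} or \emph{annular} if the components of $F\cap C$ are planar surfaces or annuli.

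Zhang's main construction \cite[Theorem 1.2]{Zha} is a transverse surface cork of infinite order for a fiber of the elliptic surface $E(n)$. It is a 4-ball meeting the fiber in two annuli, and it realizes the rim surgeries along twist knots. Zhang asks whether every exotic pair is related by a surface cork \cite[Question 7.1]{Zha}. For \emph{primitively embedded} surfaces, meaning those with simply-connected complement, Zhang also asks whether the cork can be taken to be transverse, planar, or a 4-ball \cite[Question 7.5]{Zha}.

We show that 4-ball corks account for every pair of topologically isotopic connected surfaces, whatever the fundamental group of the complement.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, simply-connected, smooth 4-manifold, and let $F_0,F_1\subset X$ be smoothly embedded, closed, connected surfaces. Suppose that either
\begin{enumerate}
\item[(a)] $F_0$ and $F_1$, orientable or not, are topologically ambiently isotopic; or
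\item[(b)] $F_0$ and $F_1$ are oriented, have the same genus, and represent the same primitive class in $H_2(X)$.
\end{enumerate}
Then there are a 4-ball $C\subset X$ meeting $F_0$ transversely in disks, and an orientation-preserving diffeomorphism $f$ of $\partial C$ fixing $F_0\cap\partial C$ pointwise, such that
\[
(X_f,F_0)\cong(X,F_1)\qquad\text{and}\qquad (X_{f^2},F_0)\cong(X,F_0).
\]
The same is true with annuli in place of disks.
\end{theorem}

If the two pairs are not diffeomorphic, then in case (a) they are related by a planar surface cork of order two that is a 4-ball, and also by an annular one. In case (b) the complements need not even have the same fundamental group.

For many $X$ the intersection can be made as simple as possible.

\begin{theorem}\label{thm:disk}
If, in Theorem \ref{thm:main}, $X$ has a handle decomposition without 1-handles, then $C$ can be chosen to meet $F_0$ in a single disk. In that case $F_0\cap\partial C$ is a knot of the form $K\#K$, and $f$ exchanges the two summands.
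\end{theorem}

This applies to $S^4$ and to $E(n)$. It is an open problem whether the hypothesis holds for every closed, simply-connected $X$.

A homeomorphism of pairs may act nontrivially on $H_2(X)$. For primitive classes, this is the only source of obstructions to a 4-ball cork.

\begin{corollary}\label{cor:iff}
Let $(X,F_0)$ and $(X,F_1)$ be an exotic pair of closed, connected, orientable surfaces in a closed, simply-connected 4-manifold. Suppose that $[F_0]$ is primitive, as it is when $F_0$ is primitively embedded. The pairs are related by a transverse surface cork diffeomorphic to $B^4$ if and only if some diffeomorphism of $X$ carries $[F_0]$ to $\pm[F_1]$. There are primitively embedded exotic pairs for which this condition fails.
\end{corollary}

This settles \cite[Question 7.5(2)]{Zha} for connected orientable surfaces. We also show that primitivity cannot be dropped from Theorem \ref{thm:main}(b), and we deduce from Gompf's work that one disk suffices for a cork of infinite order.

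The last step of the proof adapts Matveyev's trick of exchanging the two halves of a boundary sum \cite{Mat,Kir}. To use it, we must confine the difference between $F_0$ and $F_1$ to two disks that have a common ``inverse''. Sunukjian's concordance theorem \cite{Sun}, in the relative form due to Hellsten \cite{Hel}, gives a common stabilization of the surfaces (compare \cite{BS}) with two dual systems of compressing disks. The main new step is to construct a third system that is dual to both, using a second concordance to clear the way for Whitney moves. The argument behind Sumners' criterion for double sliceness \cite{Sum} then turns the third system into the inverse. In case (a) there is also a smoothing obstruction supported on a meridian, which was studied by Galvin \cite{Gal}. We cancel it with a non-smoothable 3-knot, of the kind found by Cappell and Shaneson \cite{CS}.

The paper is organized as follows. Section \ref{sec:notions} fixes terminology. Section \ref{sec:conc} produces the two dual systems and normalizes their intersection numbers. We prove Theorem \ref{thm:main} in Section \ref{sec:construct} and Theorem \ref{thm:disk} in Section \ref{sec:link}. Section \ref{sec:further} contains the remaining results and some open questions.

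\section{Ball Twists and Related Notions}\label{sec:notions}

Everything is smooth unless we say otherwise, 4-manifolds are oriented, and corners are smoothed without comment. Throughout, $X$ is closed and simply connected. We write $\ol N$ for the mirror copy of a 4-manifold $N$ in its double $DN=N\cup\ol N$, and likewise for subsets of $N$.

\medskip
\noindent{\bfseries Ball twists.} It is convenient to name the operation without requiring it to be exotic.

\begin{definition}
A \textbf{ball twist} on $(X,F)$ is a 4-ball $C\subset X$ with boundary transverse to $F$, together with an orientation-preserving diffeomorphism $f$ of $\partial C$ fixing $L=F\cap\partial C$ pointwise. Its result $(X_f,F)$ is obtained by regluing the pair $(C,F\cap C)$ by $f$.
\end{definition}

Regluing makes sense for any diffeomorphism of $(\partial C,L)$, and depends only on its isotopy class as a diffeomorphism of pairs.

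\begin{remark}\label{rem:annuli}
Every ball twist can be made annular. Isotope $f$ to be the identity near a small ball $b\subset\partial C-L$. Replace $C$ by the part $(\partial C-\Int b)\times I$ of a collar, and use $f$ on the outer face and the identity elsewhere. This 4-ball meets $F$ in $L\times I$, and twisting by any power gives the same result as before.
\end{remark}

\noindent{\bfseries 1-handlebodies.} A \emph{1-handlebody} $N\subset X$ is a regular neighborhood of a connected graph. Its complement is simply connected. Homotopic embeddings of a graph in $X$ are isotopic, so there are 2-handles $\delta\subset X-\Int N$ that cancel the 1-handles of $N$. The attaching circles of $\delta$ may be isotoped freely in $\partial N$. A given surface may be assumed to meet $\delta$ in parallel copies of the cocores, and these disks are simultaneously boundary-parallel in the ball $N\cup\delta$.

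\medskip
\noindent{\bfseries Standard bases.} Let $\Sigma$ be an orientable surface of genus $n$ with one boundary component. A \emph{standard basis} consists of simple closed curves $\alpha_j,\beta_j$, $1\le j\le n$, such that $\alpha_j$ crosses $\beta_j$ once and there are no other intersections. We view $\Sigma$ as a 0-handle with $2n$ 1-handles, each curve running once over its own 1-handle.

Let $(x,y)$ and $(x',y')$ be two of the intersecting pairs, each taken in either order. There are bands in the 0-handle, from $x$ to $x'$ and from $y$ to $y'$, such that the band sums $x\natural x'$ and $y\natural y'$ are disjoint. After a small isotopy, $x\natural x'$ misses $x$ and $x'$ and meets each of $y,y'$ once, and symmetrically for $y\natural y'$. (These six curves form the genus two trisection diagram of $S^2\times S^2$.) In particular, replacing the two pairs by $(x\natural x',y)$ and $(x',y\natural y')$ gives another standard basis. We call this a \emph{double slide}.

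\medskip
\noindent{\bfseries Dual pairs.} A \emph{compressing disk} for a surface $G$ in a 4-manifold is an embedded disk $P$ that extends to an embedded $P\times[-1,1]$ meeting $G$ exactly in $\partial P\times[-1,1]$. A \emph{system} $V$ is a finite set of disjoint compressing disks, and $G/V$ denotes the compressed surface. Conversely, $G$ is obtained from $G/V$ by adding tubes along arcs. Hence a surface disjoint from $G/V$ can be isotoped off $G\cup V$ in the complement of $G/V$.

\begin{definition}
A \textbf{dual pair} on a subsurface $\Sigma\subset \Int G$ consists of two systems $V=\{V_j\}$ and $W=\{W_j\}$ whose boundaries $\alpha_j=\partial V_j$ and $\beta_j=\partial W_j$ form a standard basis of $\Sigma$. The interiors of $V$ and $W$ may intersect, transversely.
\end{definition}

After an isotopy, we can choose a tubular neighborhood $\Sigma\times D^2$, with $D^2\subset\mathbb C$, that meets each disk $P$ of a dual pair in $\partial P\times[0,1]$ or in $\partial P\times[-1,0]$. We call $P$ \emph{positive} or \emph{negative} accordingly. These signs can be prescribed, provided that $V_j$ and $W_j$ have opposite signs. We write $P^\circ$ for the closure of the part of $P$ outside $\Sigma\times D^2$. No disk meets $\Sigma\times(0,\mathrm i\,]$, where $\mathrm i=\sqrt{-1}$.

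\section{Concordances and Dual Pairs}\label{sec:conc}

\subsection{From concordances to dual pairs}

We use the following result. The closed orientable case is \cite[Theorem 6.1]{Sun}.

\begin{conctheorem}[{\cite[Theorem A]{Hel}}]
Let $G_0,G_1$ be diffeomorphic, compact, connected, properly embedded surfaces in a simply-connected 4-manifold $M$, with $\partial G_0=\partial G_1$. If they are oriented and $[G_0\cup-G_1]=0$ in $H_2(M;\Z)$, then they are concordant rel boundary. The same holds if they are non-orientable, $[G_0\cup G_1]=0$ in $H_2(M;\Z/2)$, and their normal Euler numbers relative to a framing of the boundary agree.
\end{conctheorem}

Call a concordance $\cC\subset M\times I$ rel boundary \emph{good} if both groups $\pi_1(M-G_i)$ surject onto the fundamental group of its exterior $\cE$. The next lemma uses Sunukjian's method of ambient surgery.

\begin{lemma}\label{lem:good}
If two connected surfaces in a compact, simply-connected $M$ are concordant rel boundary, then there is a good concordance between them.
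\end{lemma}

\begin{proof}
The group $\pi_1(\cE)$ is generated by finitely many conjugates $g\mu g^{-1}$ of a meridian. For each of them, surger $\cC$ along an orientable 1-handle with both feet in a small ball and with core representing $g$. This imposes the relation $g\mu g^{-1}=\mu$ and adds a summand $S^1\times S^2$ to $\cC$. The group is now generated by $\mu$.

The circle factors of the new summands therefore have null-homotopic push-offs. In dimension five these bound disjoint embedded disks in the exterior. The normal plane bundle of each circle in the 3-manifold extends to a subbundle of the rank three normal bundle of its disk, because $\pi_1(S^2)=0$. So we can surger along the disks. Any integral surgery on the circle factor turns $S^1\times S^2$ into $S^3$, so we obtain a concordance again. The cores and cocores of these last surgeries have codimension three, so the group is still generated by $\mu$.
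\end{proof}

\begin{lemma}\label{lem:dual}
Given a good concordance between connected surfaces $G_0,G_1\subset M$, there is a connected surface $G^+\subset M$ with a dual pair $(V,W)$ such that $G^+/V$ and $G^+/W$ are isotopic rel boundary to $G_0$ and $G_1$, respectively.
\end{lemma}

\begin{proof}
Isotope $\cC$ so that the height function on it is Morse, with critical points ordered by index \cite{BP}. Let $G^+$ be the level between indices 1 and 2, which is connected. It is obtained from $G_0$ by adding spheres that bound disjoint 3-balls, and then adding tubes. A critical point of index $k$ adds a $(k+1)$-handle to the exterior \cite[\S6.2]{GS}, so $\pi_1(M-G^+)\cong\pi_1(\cE)$.

We first remove the critical points of index 0. Join $G_0$ to one of the spheres by an arc $c$ whose interior misses $G_0$, the balls and the solid tubes. Since $\cC$ is good, we can change $c$ by a loop in $M-G_0$ so that it is homotopic in $M-G^+$ to a push-off of an embedded arc of $G^+$. It is then isotopic to this push-off. So we can insert at the middle level a cancelling pair of critical points of indices 1 and 2, of which the first adds a tube along $c$. Move this tube below the other tubes, where it cancels the sphere. Repeating this, and doing the same upside down, we isotope $\cC$ until only indices 1 and 2 remain.

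The critical points now give systems $V$ and $W$ on $G^+$ with the required compressions. Their boundaries form a Heegaard diagram of $\cC\cong G_0\times I$. By the Reidemeister--Singer theorem, stabilizations, isotopies and slides turn these curves into a standard basis of a subsurface. Each move can be performed on the disks without changing $G^+/V$ or $G^+/W$ up to isotopy. A stabilization is a local sum with an unknotted torus. An isotopy of curves extends to an ambient isotopy preserving $G^+$. A slide replaces one disk by its band sum with a parallel copy of another.
\end{proof}

\subsection{The intersection matrix}

Let $\cC$ be a good concordance between closed, connected surfaces $F_0,F_1\subset X$, and let $E_0$ be the exterior of $F_0$. Let $F^+$ and $(V,W)$ be given by Lemma \ref{lem:dual}. The group
\[
H=H_1(E_0)=H_1(\cE)=H_1(X-F^+)
\]
is cyclic, generated by the meridian $t$. Put $R=\Z[H]$, with the involution $\ol t=t^{-1}$. For oriented disks or spheres lifted to the $H$-cover of $X-F^+$, let $\ip PQ=\sum_{g\in H}(gP\cdot Q)\,g$ count their interior intersections.

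A compressing disk $Q$ determines a sphere $\wh Q\subset X-F^+$ with trivial normal bundle. It is obtained by surgering the rim torus over $\partial Q$ along two parallel copies of $Q$. Define a matrix $A$ over $R$ by
\[
A_{jk}=\ip{V_j}{\wh W_k}.
\]
Isotopies of the disks do not change $A$, and a stabilization adds a diagonal entry $\pm t^m$. A slide adds $\pm t^m$ times one row, or column, to another. Here $m$ is arbitrary, because the band can be wound around $F^+$ any number of times.

Consider the systems read off from the critical points of $\cC$. The disks $V_j$ are the intersections of the cocores of the 2-handles of $\cE$ with the middle level, and the $\wh W_k$ are the attaching spheres of the 3-handles. So $A$ is the boundary matrix of this handle decomposition. It follows that, for the final dual pair as well,
\begin{equation}\label{eq:complex}
C_*(\cE,E_0;R)\ \text{ is simple homotopy equivalent to }\ R^n\xrightarrow{\,A\,}R^n\ \text{ in degrees 3 and 2.}
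\end{equation}

The push-offs of the $\alpha_j$ and $\beta_j$ bound disks in $X-F^+$, so $\Sigma\times(S^1-\{\mathrm i\})$ lifts to the cover. A choice of this lift determines \emph{preferred lifts} of all the disks. The sphere $\wh Q$ lifts to $tQ-Q$ together with an annulus over $\partial Q$ that makes one turn around $F^+$. This annulus meets a translate of $P$ once over each point of $\partial P\cap\partial Q$. With $\Sigma$ suitably oriented, we obtain
\begin{align}
\ip P{\wh Q}&=(t-1)\ip PQ+\partial P\cdot\partial Q,\label{eq:one}\\
\ip Q{\wh P}&=(t-1)\ip QP+t\,\partial Q\cdot\partial P=-t\,\ol{\ip P{\wh Q}},\label{eq:two}
\end{align}
whenever $P$ is positive and $Q$ is negative, and whenever $\partial P\cap\partial Q=\varnothing$.

\subsection{Choosing the concordance}

Let $\Delta=t^2-t+1$. Then $\Delta(1)=1$ and $\ol\Delta=t^{-2}\Delta$.

\begin{proposition}\label{prop:smooth}
Under the hypotheses of Theorem \ref{thm:main}, there is a good concordance from $F_0$ to $F_1$ for which $C_*(\cE,E_0;R)$ is simple homotopy equivalent either to zero or to $R^4\xrightarrow{\Delta}R^4$ in degrees 3 and 2.
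\end{proposition}

\begin{proof}
In case (b), apply the Concordance Theorem and Lemma \ref{lem:good}. Here $R=\Z$, and $(\cE,E_0)$ is acyclic over $\Z$.

In case (a), let $h$ be the final homeomorphism of the isotopy. We may assume that $h$ restricts to a diffeomorphism between tubular neighborhoods of the surfaces \cite[\S9.3]{FQ}, \cite[Lemma 5.3]{Gal}. Give the boundary of $E_0\times I$ its usual smooth structure on the bottom and the side, and the structure pulled back by $h$ on the top. This structure extends over the 5-manifold if and only if the Kirby--Siebenmann obstruction vanishes \cite{KS}. The obstruction lies in
\[
H^4(E_0\times I,\partial;\Z/2)\cong H_1(E_0;\Z/2),
\]
which is generated by the meridian. If it vanishes, let $\cE$ be $E_0\times I$ with such a smoothing.

Suppose that it does not vanish. The fifth power of a Coxeter element of the $E_8$ lattice is an isometry annihilated by $\Delta$. By Freedman's theorem \cite[\S10.1]{FQ}, it is induced by a homeomorphism of the closed, simply-connected $E_8$-manifold, which we may take to be the identity on a ball. The mapping torus $T$ has the homology of $S^1\times S^4$ and has $\pi_1(T)=\Z$. Its Kirby--Siebenmann class is nonzero on the fiber, so it is dual to the circle. Put $T^\circ=T-\Int(S^1\times B^4)$. Let $\cE$ be obtained from $E_0\times I$ by replacing a neighborhood $S^1\times B^4$ of an interior meridian with $T^\circ$. The two obstructions add to zero, so we can smooth $\cE$ rel boundary.

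The meridian is parallel to the side boundary. Hence $\cE$ is homeomorphic to the union of $E_0\times I$ and $T^\circ$ along a copy of $S^1\times B^3$, and both ends induce isomorphisms on $\pi_1$. The homology of $(T^\circ,S^1)$ over $\Z[t^{\pm1}]$ is the $E_8$ lattice, in degree two. This is a free module of rank four over the principal ideal domain $\Z[t]/(\Delta)$. So the chain complex of $(T^\circ,S^1)$ is equivalent to multiplication by $\Delta$ on $\Z[t^{\pm1}]^4$. The equivalence is simple because $\operatorname{Wh}(\Z)=0$. In both cases, the topological invariance of simple homotopy type \cite[Essay III]{KS} and the sum formula for torsion give the stated description of $C_*(\cE,E_0;R)$.

Finally, glue $\nu F_0\times I$ back to $\cE$. We obtain a smooth $h$-cobordism from $X$ to itself that contains a concordance from $F_0$ to $F_1$ and induces $h_*=\operatorname{id}$ on $H_2(X)$. Smooth $h$-cobordisms between closed, simply-connected 4-manifolds are classified rel boundary by the isometries they induce \cite{Kre}. So this one is $X\times I$.
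\end{proof}

\subsection{A third collection of disks}

Suppose that $n$ is even. Make $V_j$ positive for odd $j$, and $W_j$ positive for even $j$. For each odd $j$, take the bands of Section \ref{sec:notions} for the pairs $(\alpha_j,\beta_j)$ and $(\beta_{j+1},\alpha_{j+1})$. They give disjoint curves
\[
\gamma_j=\alpha_j\natural\beta_{j+1},\qquad\gamma_{j+1}=\beta_j\natural\alpha_{j+1}.
\]
Up to isotopy and reindexing, the curves $\gamma$ form a standard basis with the curves $\alpha$, and also with the curves $\beta$. Place the first band in $\Sigma\times\{1\}$ and the second in $\Sigma\times\{-1\}$, and put
\[
Z_j^\circ=V_j^\circ\cup\text{band}\cup W_{j+1}^\circ,\qquad
Z_{j+1}^\circ=W_j^\circ\cup\text{band}\cup V_{j+1}^\circ.
\]
Adding the annuli $\gamma_j\times[0,1]$ and $\gamma_{j+1}\times[-1,0]$ gives immersed disks $Z$ bounded by $\gamma$. Their double points are exactly the interior points of $V\cap W$. They are framed as compressing disks, since $V$ and $W$ are and the new parts lie in the hypersurface $\Sigma\times[-1,1]$.

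\begin{proposition}\label{prop:pair}
Under the hypotheses of Theorem \ref{thm:main}, we can choose $F^+$ and $(V,W)$, with $n$ even, so that the double points of $Z$ occur in pairs of opposite sign whose Whitney circles are trivial in $H$.
\end{proposition}

\begin{proof}
Use the concordance of Proposition \ref{prop:smooth}. Orient the disks so that $A(1)=I$, where $A(1)$ denotes the result of setting $t=1$. Call a matrix \emph{admissible} if it is a product of elementary matrices $e_{jk}(\pm t^m)$ and diagonal matrices with entries $\pm t^m$. By \eqref{eq:complex}, after stabilizing there are admissible matrices $g,g'$ with
\[
g^{-1}Ag'=I\qquad\text{or}\qquad g^{-1}Ag'=\Delta I_4\oplus I.
\]
Indeed, the two complexes become isomorphic after adding trivial complexes. The two components of the isomorphism have the same Whitehead torsion, which can be cancelled on one more trivial summand. We may take $n$ even. Note that $g(1)=g'(1)$.

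We realize this change of $A$ geometrically. A double slide consists of one slide in $V$ and one in $W$, and their winding numbers are independent. So it replaces $A$ by $e_{jk}(\epsilon t^a)^{-1}A\,e_{jk}(\epsilon t^b)$, for any $a$ and $b$. We can also change lifts, and reverse $V_j$ and $W_j$ together, which makes both signs $\epsilon$ available. Thus the pairs $(u,u')$ for which $A\mapsto u^{-1}Au'$ is realizable include $(u,u(1))$ and $(u(1),u)$ for every admissible $u$. Therefore they include
\[
(g,g')=(g,g(1))\cdot(g(1)^{-1},g(1)^{-1})\cdot(g'(1),g').
\]

Now use the preferred lifts, and orient the disks compatibly with $Z$. The matrix $A$ is diagonal. Fix an odd $j$. By \eqref{eq:two},
\[
\ip{V_j}{\wh W_j}=\epsilon t^a\Delta^e,\qquad
\ip{W_{j+1}}{\wh V_{j+1}}=\epsilon' t^b\Delta^e,
\]
with signs $\epsilon,\epsilon'$ and the same exponent $e\in\{0,1\}$. Setting $t=1$ in \eqref{eq:one} gives $\epsilon+\epsilon'=\gamma_j\cdot\gamma_{j+1}=0$.

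To \emph{spin} $W_j$, rotate its collar once around $F^+$. This is an isotopy of $W$ that creates one intersection point with $V_j$. It shifts the preferred lift of $W_j$, so it multiplies the $j$th column of $A$ by $t^{\pm1}$. By spinning we arrange that $a=b$. Then \eqref{eq:one} shows that $t-1$ annihilates all the elements
\begin{equation}\label{eq:numbers}
\ip{V_j}{W_j}+\ip{W_{j+1}}{V_{j+1}}\quad(j\text{ odd}),\qquad\ip{V_j}{W_k}\quad(j\ne k).
\end{equation}

If $H$ is infinite, these elements vanish. If $H$ has order $d$, they are integer multiples of $\sigma=1+t+\dots+t^{d-1}$. Spinning $W_j$ a further $d$ times changes $\ip{V_j}{W_j}$ by $\pm\sigma$, with either sign, and changes no other intersection number. For $j\neq k$, tubing $W_k$ to $d$ parallel copies of $\wh W_j$, one for each element of $H$, changes $\ip{V_l}{W_k}$ by $\pm\sigma A_{lj}$. This is $\pm\sigma$ if $l=j$ and zero otherwise. The tubing does not change $F^+/W$, because $\wh W_j$ bounds a thin 3-ball in the complement of $F^+/W_j$.

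So we can make all the elements \eqref{eq:numbers} vanish. The bands respect the preferred lifts, so this gives the required pairing.
\end{proof}

\section{Constructing the Surface Cork}\label{sec:construct}

\subsection{Three disks in a 1-handlebody}

The following proposition is the main step towards Theorem \ref{thm:main}.

\begin{proposition}\label{prop:three}
Under the hypotheses of Theorem \ref{thm:main}, we can isotope $F_0$ and $F_1$ so that they agree outside a 1-handlebody $N$ and meet $N$ in disks $D_0$ and $D_1$, with the following property. There are a properly embedded disk $D_2\subset N$ and a connected surface $S\subset\partial N$, both bounded by $\partial D_0$, such that for $i=0,1$ the sphere $D_i\cup\ol D_2$ bounds a 3-ball in $DN$ that meets $\partial N$ transversely in $S$.
\end{proposition}

\begin{proof}
Take $F^+$, $\Sigma$, $V$, $W$ and $Z$ from Proposition \ref{prop:pair}.

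\medskip
\noindent\textbf{Step 1: Whitney disks that may cross the surface.}

Let $\cK=(\Sigma\times D^2)\cup Z^\circ$. Each curve $\alpha_j,\beta_j$ runs once over its own 1-handle of $\Sigma\times D^2$, and the bands lie on the 0-handle. Hence $\cK$ collapses onto the union of $Z^\circ$ and a tree that meets each disk of $Z^\circ$ in one point.

Choose disjoint Whitney arcs in $Z^\circ$ for the paired double points, avoiding the tree. Let $\omega$ be a collection of immersed Whitney disks in $X$, whose collars point out of $\Sigma\times D^2$ along the bands. The Whitney circles are trivial in $H$. So, after summing with immersed spheres in $X$, we may assume that
\begin{equation}\label{eq:zero}
\omega_k\cdot F^+=0\quad\text{for every Whitney disk }\omega_k.
\end{equation}
If $F^+$ is non-orientable, intersection numbers and homology classes in this proof are taken mod 2.

Correct the framings by boundary twisting away from the bands. Remove the double points of $\omega$ by pushing them down into $Z^\circ$. Then remove each intersection of $\Int\omega$ with $Z^\circ$ by pushing it off the free boundary of $Z^\circ$, along an arc that misses the Whitney arcs and the tree. Finally, the collapse of $\cK$ gives an isotopy that fixes a collar of $\partial\omega$ and pushes the rest of $\omega$ off $\cK$. None of these moves affects \eqref{eq:zero}.

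The Whitney disks are now framed and disjointly embedded, and they meet $\cK$ only in their boundaries. They may still intersect the connected surface $G=F^+-\Int\Sigma$.

Let $N_0$ be the union of $\Sigma\times D^2$ with a thin neighborhood of $Z^\circ$, so that $F^+\cap N_0=\Sigma$. Let $N_1$ be the union of $N_0$ with 2-handles along $\omega$. Both are 1-handlebodies. Indeed, $Z^\circ$ collapses from its free boundary onto a graph containing the Whitney arcs and the points of the tree, and after that the disks $\omega$ have free boundary.

\medskip
\noindent\textbf{Step 2: A concordant surface that misses the Whitney disks.}

Put $M=X-\Int N_0$, which is simply connected. Enlarge $N_1$ to a ball $B_1=N_1\cup\delta$, with the 2-handles $\delta$ attached away from $\partial\Sigma$. The knot $\partial\Sigma\subset\partial B_1$ bounds the disk $D=\Sigma/V\subset N_0$. Write $X=DB_1\#X$, with the sum taken in $\ol B_1$. Then $M$ contains the following surfaces, which are disjoint from each other and from $\omega$:
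\begin{itemize}
\item the mirror disk $\ol D$;
\item a copy of $F_0$ in the summand $X$;
\item the doubles of any number of parallel cocores of $\delta$.
\end{itemize}
Tube them together, avoiding $\omega$, to form a connected surface $G'$ with $\partial G'=\partial G$. It is diffeomorphic to $G$. Choose the numbers and orientations of the cocores so that $G'$ and $G$ have the same intersection number with each core of $\delta$.

By this choice and \eqref{eq:zero}, the cycle $G\cup-G'$ has intersection number zero with the cores of $\delta$ and with the disks $\omega$. It is therefore homologous in $M$ to a cycle in $X-B_1$. It is null-homologous in $X$, because $G\cup D$ and $G'\cup D$ both represent $[F_0]$. Since $H_2(X-B_1)\cong H_2(X)$, it is null-homologous in $M$. The closed surfaces $G\cup D$ and $G'\cup D$ also have the same normal Euler number. By the Concordance Theorem, $G$ and $G'$ are concordant rel boundary in $M$.

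Lemmas \ref{lem:good} and \ref{lem:dual} now give a surface $G^+\subset M$ with a dual pair $(V',W')$ on a subsurface $\Sigma'$. After an ambient isotopy rel $\partial M$, we have $G^+/W'=G'$, while $G^+/V'$ is isotopic to $G$ rel boundary. We impose no condition on the intersections of $V'$ with $W'$. Since $\omega$ misses $G'$, we can isotope it inside $M$ to miss $G^+\cup W'$. Make it transverse to $V'$.

\medskip
\noindent\textbf{Step 3: The three disks.}

Let $F^*=\Sigma\cup G^+$, and join $\Sigma$ to $\Sigma'$ by a band in $F^*$ to form $\Sigma^*$. The disks $\omega$ miss $F^*\cup W'$. So the Whitney moves turn $Z$ into a system $Z'$ of embedded compressing disks for $F^*$ that is disjoint from $W'$. We have three systems on $\Sigma^*$, and we put
\[
D_0=\Sigma^*/(V\cup V'),\qquad D_1=\Sigma^*/(W\cup V'),\qquad D_2=\Sigma^*/(Z'\cup W').
\]
These are disks, and $(F^*-\Sigma^*)\cup D_i$ is isotopic to $F_i$ for $i=0,1$.

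Let $N$ be the union of $\Sigma^*\times D^2$ with a thin neighborhood of $Z^\circ\cup\omega\cup V'\cup W'$. It contains all three systems and meets $F^*$ in $\Sigma^*$. Collapse it as in Step 1, treating $V'$ and $W'$ like $Z^\circ$ and retaining the finitely many points of $V'\cap(\omega\cup W')$. The result is a graph, so $N$ is a 1-handlebody.

The 3-manifold $\Sigma^*\times[0,\mathrm i\,]$ meets $\partial N$ in the surface
\[
S=(\Sigma^*\times\{\mathrm i\})\cup(\partial\Sigma^*\times[0,\mathrm i\,]),
\]
and it meets the three systems only in their boundaries. Its double along $S$ is a copy of $\Sigma^*\times[-1,1]$ in $DN$. On one side, attach 3-dimensional 2-handles along the system defining $D_i$. On the other side, attach 2-handles along the mirror copy of $Z'\cup W'$. The two sets of attaching curves form a standard basis of $\Sigma^*$, so the result is a 3-ball. It is embedded, because the two sets of handles lie in opposite halves of $DN$. Its boundary is $D_i\cup\ol D_2$.
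\end{proof}

\subsection{A common inverse}

Suppose that $F_0$ and $F_1$ agree outside a 4-ball $B$ and meet it in unions of disks $\cD_0$ and $\cD_1$, with common boundary $L$. Let $\cD'\subset\ol B$ be another union of disks bounded by $L$. Let $b\subset\partial B$ be a 3-ball that meets $L$ in a trivial tangle with one arc on each component. Remove a collar $(b,b\cap L)\times[0,1]\subset(\ol B,\cD')$ from $(DB,\cD_i\cup\cD')$, and call the remaining pair $(\Omega,\cS_i)$. The 4-ball $\Omega$ contains $B$.

\begin{definition}
We call $(\cD',b)$ a \textbf{common inverse} if, for $i=0,1$, the pair $(\Omega,\cS_i)$ is diffeomorphic to $(b,b\cap L)\times[0,1]$ by a map that is the identity on their common boundary.
\end{definition}

When $L$ is a knot, this says that both spheres $\cD_i\cup\cD'$ are unknotted.

\begin{lemma}\label{lem:inverse}
Under the hypotheses of Theorem \ref{thm:main}, after an isotopy of the surfaces there is such a ball $B$ with a common inverse.
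\end{lemma}

\begin{proof}
Take $N$ from Proposition \ref{prop:three}, and let $B=N\cup\delta$. Since $S$ has a 1-dimensional spine, we may attach $\delta$ away from $S$. The surfaces meet $\delta$ in cocores $y_1,\dots,y_m$. Put $\cD_i=D_i\cup y_1\cup\dots\cup y_m$ for $i=0,1,2$, and put $\cD'=\ol\cD_2$.

For $i=0,1$, the first component of $\cD_i\cup\cD'$ bounds the ball $O^i$ of Proposition \ref{prop:three}, which misses the other components. The disks $y_l$ are boundary-parallel. So the other components bound disjoint balls $O_1,\dots,O_m$, which meet $\partial B$ in disks $S_1,\dots,S_m$. After isotoping these disks rel boundary, we may regard $S$ as a thin ribbon around a graph transverse to them. Then $\partial B-(S\cup S_1\cup\dots\cup S_m)$ is connected. Choose a star in it with one arm ending on each component of $L$, and let $b$ be a neighborhood of this star. It meets $S,S_1,\dots,S_m$ in disjoint half-disks.

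The balls $O^i,O_1,\dots,O_m$ meet $\partial\Omega$ in disjoint disks that do not depend on $i$. Push the first component of $\cS_i$ across $O^i\cap\Omega$ until it is close to $\partial\Omega$. It then misses the $O_l$, so we can push the other components across these balls. Thus $\cS_i$ is isotopic rel boundary to a pushed-in copy of these disks. The same is true of $(b\cap L)\times[0,1]$ in the ball $b\times[0,1]$, which proves the lemma.
\end{proof}

\subsection{The twist}

\begin{lemma}\label{lem:swap}
Suppose that $B$ has a common inverse and that $L$ has $r$ components. Then there is a ball twist $(C,f)$ on $(X,F_0)$ such that $F_0\cap C$ consists of $r$ disks, $(X_f,F_0)\cong(X,F_1)$, and $(X_{f^2},F_0)\cong(X,F_0)$.
\end{lemma}

\begin{proof}
Write $(b,b\cap L)=[0,1]\times(D^2,r\text{ points})$, and let $\rho$ be the rotation
\[
\rho(u,z,s)=(1-u,z,1-s)
\]
of $b\times\mathbb R$. Take a collar $b\times[0,2]\subset X-\Int B$ in which the surfaces are products. By the definition of a common inverse, followed by the reflection $s\mapsto-s$, each $(\Omega,\cS_j)$ is a copy of $(b,b\cap L)\times[-1,0]$. The identification of the boundaries does not depend on $j$. Using $\rho$, glue $(\Omega,\cS_j)$ into $(X,F_i)$ in place of $b\times[1,2]$, and call the resulting pair $X(i,j)$. Then
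\[
X(i,j)\cong(X,F_i)\qquad\text{for all }i,j\in\{0,1\}.
\]

Let $B'\subset\Omega$ be the second copy of $B$. It is attached to $b\times\{1\}$ by $\rho$. The union
\[
C=B\cup(b\times[0,1])\cup B'
\]
is a 4-ball that meets the surface in $r$ disks, and the four pairs $X(i,j)$ agree outside it. Let $\tau$ be the involution of $C$ that equals $\rho$ on $b\times[0,1]$ and exchanges $B$ with $B'$. Within $C$, it carries the surface of $X(0,1)$ to that of $X(1,0)$. Hence regluing $C$ by $\tau|_{\partial C}$ turns $X(0,1)\cong(X,F_0)$ into $X(1,0)\cong(X,F_1)$.

The map $\rho$ rotates each of the $r$ squares $(b\cap L)\times[0,1]$ within itself. So $\tau|_{\partial C}$ preserves each component of the link of intersection, together with its orientation. It is therefore isotopic, through diffeomorphisms of the pair, to a map $f$ that fixes the link pointwise. Finally, $f^2$ is isotopic to $\tau^2=\operatorname{id}$ as a diffeomorphism of the pair.
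\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemmas \ref{lem:inverse} and \ref{lem:swap}. The annular version follows from Remark \ref{rem:annuli}.
\end{proof}

\section{Reducing the Link of Intersection to a Knot}\label{sec:link}

Assume that $X$ has a handle decomposition without 1-handles. We will use the following construction twice. Let $B_0$ be a ball that meets $F_0$ and $F_1$ in disks, and outside which they agree. Any two balls in $X$ are isotopic, so $X$ is built from $B_0$ and a collar by attaching handles of index at least two. Isotope the surface outside $B_0$ so that the collar contains all its minima, followed by all its saddles, which we record as bands \cite{HKM}. Since $F_0$ is connected, some of the bands join the disks and the minima along a tree. Enlarge $B_0$ across the minima and these \emph{tree bands} only. The new ball meets each $F_i$ in a single disk.

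The difficulty is to do this while keeping a common inverse.

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Take $N$, $D_i$ and $S$ from Proposition \ref{prop:three}.

\medskip
\noindent\textbf{Step 1: An invertible disk that carries the fundamental group.}

Apply the construction to a ball $N\cup\delta$. We obtain a ball $B_1$ whose boundary meets $F_0$ in a knot $J$. Remove from $\partial B_1$ a small ball centered on $J$, and thicken what remains to a 4-ball $B_J$. It meets $F_0$ in a disk $D_J$, the product of a knotted arc with an interval. The pair $(B_J,D_J)$ is part of the 1-twist spin of $J$, which is unknotted by Zeeman's theorem \cite{Zee}. So there is a disk $D_J'\subset\ol B_J$ for which $D_J\cup D_J'$ is unknotted.

Join $N$ to $B_J$ along an arc in $F_0$. This gives a 1-handlebody $N'=N\natural B_J$ that meets $F_i$ in $D_i\natural D_J$. Read from $\partial B_1$, neither $B_1-N$ nor $X-B_1$ contains 1-handles or minima of the surface. So $\pi_1(\partial B_1-J)$ surjects onto both $\pi_1(B_1-N-F_0)$ and $\pi_1(X-B_1-F_0)$. Each of these regions is adjacent to one face of $B_J$. By van Kampen's theorem,
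\begin{equation}\label{eq:onto}
\pi_1(\partial B_J-F_0)\longrightarrow\pi_1(X-\Int N'-F_0)\quad\text{is surjective.}
\end{equation}

\noindent\textbf{Step 2: Choosing the tree bands.}

Enlarge $N'$ to a ball by new 2-handles attached in $\partial N-S$, and begin the construction again. Let $B_2$ be the ball reached after the minima and before the bands. It meets $F_i$ in $D_i\natural D_J$ together with disks $y_1,\dots,y_m$, which are cocores or minima. Cap these off in $\ol B_2$ with $\ol D_2\natural D_J'$ and $\ol y_1,\dots,\ol y_m$, and call the resulting 2-link $U_i$.

The summand $D_J\cup D'_J$ is local and unknotted, so the proof of Lemma \ref{lem:inverse} applies. It gives a star in $\partial B_2$, with arms $a_0,\dots,a_m$, such that the components of each $U_i$ bound disjoint 3-balls meeting the star only in its endpoints. Here $a_0$ ends on the component containing $D_i$. Let $\mu$ be the meridian that it determines. We base loops in $\partial B_J-F_0$ using $a_0$ followed by a path parallel to the surface. In $\pi_1(DB_2-U_i)$, each such loop is a power of $\mu$, because $D_J\cup D_J'$ is unknotted.

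The group $\Gamma=\pi_1(\partial B_2-F_0)$ surjects onto $\pi_1(B_2-\Int N'-F_0)$ and onto $\pi_1(X-\Int B_2-F_0)$. Call the kernels $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$. Then
\[
\pi_1(X-\Int N'-F_0)=\Gamma/\Gamma_{\rm in}\Gamma_{\rm out}.
\]
The core of a tree band has the form $a_k^{-1}g\,a_l$ with $g\in\Gamma$. By \eqref{eq:onto}, we can multiply $g$ by an element of $\Gamma_{\rm out}$ so that it agrees modulo $\Gamma_{\rm in}$ with a loop in $\partial B_J-F_0$.

This change can be realized by an isotopy of the surface outside $B_2$. First add a parallel copy of each tree band, together with a cancelling maximum. The group $\Gamma_{\rm out}$ is normally generated by the relators of the original bands and of the 2-handles of $X$. Swimming a copy through an original band, or sliding it over a 2-handle \cite{HKM}, multiplies its class by any chosen conjugate of the corresponding relator or of its inverse. After these moves, use the copies as the tree bands. Their cores are now homotopic in $DB_2-U_i$ to arcs $a_k^{-1}\mu^ea_l$.

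\medskip
\noindent\textbf{Step 3: The common inverse.}

Let $B$ be obtained by enlarging $B_2$ across these tree bands. Cap off the disk $F_i\cap B$ in $\ol B$ with the mirror images of the bands, followed by the caps of Step 2. This cap does not depend on $i$. A band and its mirror image form a tube. So the resulting 2-knot is obtained from $U_i$ by adding tubes along the cores of the tree bands.

Homotopic arcs in a 4-manifold are isotopic, so we may take the cores to be the arcs $a_k^{-1}\mu^ea_l$. These miss the interiors of all the 3-balls except the one at $a_0$. A sphere at a leaf of the tree, other than the one at $a_0$, can therefore be retracted along its tube. By induction the 2-knot is isotopic to the component of $U_i$ at $a_0$, which is unknotted.

Thus $B$ has a common inverse, and Lemma \ref{lem:swap} applies with $r=1$. By construction, the link of intersection is $K\#K$ with $K=F_0\cap\partial B$, and $f$ exchanges the summands.
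\end{proof}

The exchange of the two summands of $K\#K$ was used by Juh\'asz and Zemke \cite{JZ} to produce distinct slice disks.

\section{Further Results and Questions}\label{sec:further}

\subsection{The homological obstruction}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If a diffeomorphism $\phi$ carries $[F_0]$ to $\pm[F_1]$, apply Theorem \ref{thm:main}(b) to $F_0$ and $\phi^{-1}(F_1)$. Conversely, every diffeomorphism of $S^3$ extends over $B^4$. So regluing a ball $C$ replaces $F_0$ by a surface in $X$ that agrees with $F_0$ outside $C$. This surface is homologous to $F_0$, and the condition follows.

For the last statement, let $X=E(4)$. Let $x_0$ be the fiber class, and let $x_1\ne\pm x_0$ be another primitive class of square zero. Represent these classes by connected surfaces $F_0$ and $F_1$. Add tubes until the two genera agree and the groups of the complements are abelian, hence trivial.

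The intersection form of $X$ is even and has at least two hyperbolic summands, so some isometry takes $x_0$ to $x_1$ \cite{Wal}. It is induced by a homeomorphism $h$ \cite[\S10.1]{FQ}. Homologous locally flat surfaces of the same genus with simply-connected complements are topologically isotopic \cite{Boy}, \cite[Theorem 7.1]{Sun}. Applied to $h(F_0)$ and $F_1$, this shows that $(X,F_0)$ and $(X,F_1)$ are homeomorphic. On the other hand, the Seiberg--Witten basic classes of $E(4)$ are $0$ and $\pm2x_0$ \cite{GS}. So every diffeomorphism of $X$ preserves $\pm x_0$.
\end{proof}

\subsection{Primitivity cannot be dropped}

\begin{proposition}
Let $p(t)$ be the Alexander polynomial of a 2-knot in $S^4$. Up to units of $\Q[t^{\pm1}]$, the ratio $p(t)/p(t^{-1})$ is unchanged by any ball twist whose ball meets the knot in disks. In particular, no such twist turns the unknot into a 2-knot with $p(t)=2t-1$.
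\end{proposition}

A 2-knot with this polynomial is given in \cite{Fox}.

\begin{proof}
Take homology with twisted coefficients in $\Q[t^{\pm1}]$, and write $|T|$ for the order of a torsion module. The homology of the knot exterior $E$ is torsion, and by duality \cite{Mil} the ratio equals $|H_1(E)|/|H_2(E)|$.

Write $E=E'\cup_YE''$, where $E'$ is the exterior of the $r$ disks in the ball and $Y$ is the exterior of the link. A wedge of $r$ meridians includes into $E'$ as an integral homology equivalence, and into $Y$ as an isomorphism on integral $H_1$. Hence $H_1(E')$ has rank $r-1$, the other groups $H_k(E')$ are torsion, and $H_1(Y)$ has rank at most $r-1$. The Mayer--Vietoris maps
\[
\varphi_k\colon H_k(Y)\to H_k(E')\oplus H_k(E'')
\]
are isomorphisms over $\Q(t)$, so $H_1(E'')$ is torsion. Thus in each degree one of the two summands, say $T$, is torsion. If $\psi$ is the other component of $\varphi_k$, then
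\[
\frac{|\coker\varphi_k|}{|\ker\varphi_k|}=|T|\cdot\frac{|\coker\psi|}{|\ker\psi|}.
\]
The twist preserves oriented meridians, so it only precomposes one component of $\varphi_k$ with an automorphism of $H_k(Y)$. This does not change the right-hand side. Hence the alternating product of the orders $|H_k(E)|$ is unchanged. Since $|H_0(E)|=t-1$ and $H_k(E)=0$ for $k\geq3$, the result follows.
\end{proof}

\subsection{Infinite order with one disk}

The two annuli in \cite[Theorem 1.2]{Zha} can be reduced to one disk if we change the pair $(X,F)$. This is a short deduction from Gompf's theorem, using a blow-up as in \cite{AKMR}. See \cite{Akb} for a related statement about ribbon disks.

\begin{proposition}
There is a sphere $F\subset E(2)\#\CP^2$ with a transverse surface cork $(C,f)$ such that $C\cong B^4$, $F\cap C$ is one disk, and the twists by $f^k$, $k\in\Z$, give pairwise non-diffeomorphic pairs.
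\end{proposition}

\begin{proof}
Let $P$ be the exterior of the figure-eight knot. Gompf \cite[Theorems 1.2 and 1.5]{Gom} embeds in $E(2)$ the union of $I\times P$ with a $(-1)$-framed 2-handle attached along a meridian in $\{1\}\times P$. He shows that the powers of a twist $f$ supported in $I\times\partial P$ give homeomorphic, pairwise non-diffeomorphic manifolds $X_k$.

Form the sum with $\CP^2$ away from this cork, and let $F$ be a line in $\CP^2$. Tube the core of the 2-handle to a second line. The new 2-handle has framing $0$ and meets $F$ in its cocore. Its union $C$ with $I\times P$ is a 4-ball. Twisting $C$ by $f^k$ gives $(X_k\#\CP^2,\CP^1)$. These pairs are homeomorphic, and blowing down the sphere distinguishes them smoothly.
\end{proof}

\subsection{Questions}

Our arguments leave three cases open. The first concerns homeomorphisms of pairs that are not isotopic to diffeomorphisms of $X$.

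\begin{question}
Does the equivalence in Corollary \ref{cor:iff} hold when $[F_0]$ is not primitive?
\end{question}

The hypothesis of Theorem \ref{thm:disk} was used to enlarge a ball until its intersection with the surface is connected.

\begin{question}
Does Theorem \ref{thm:disk} hold for every closed, simply-connected $X$?
\end{question}

Finally, connectedness of the surfaces is essential in our use of the Concordance Theorem.

\begin{question}
Does Theorem \ref{thm:main}(a) hold for disconnected surfaces?
\end{question}

\begin{thebibliography}{AKMR15}

\bibitem[Akb21]{Akb} S. Akbulut, \emph{Corks and exotic ribbons in $B^4$}, arXiv:2103.13967.

\bibitem[AKMR15]{AKMR} D. Auckly, H. J. Kim, P. Melvin and D. Ruberman, \emph{Stable isotopy in four dimensions}, J. Lond. Math. Soc. \textbf{91} (2015).

\bibitem[BS16]{BS} R. \.I. Baykur and N. Sunukjian, \emph{Knotted surfaces in 4-manifolds and stabilizations}, J. Topol. \textbf{9} (2016).

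\bibitem[BP16]{BP} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. \textbf{26} (2016).

\bibitem[Boy93]{Boy} S. Boyer, \emph{Realization of simply-connected 4-manifolds with a given boundary}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem[CS73]{CS} S. Cappell and J. Shaneson, \emph{Topological knots and knot cobordism}, Topology \textbf{12} (1973).

\bibitem[CFHS96]{CFHS} C. L. Curtis, M. H. Freedman, W. C. Hsiang and R. Stong, \emph{A decomposition theorem for $h$-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. \textbf{123} (1996).

\bibitem[Fox62]{Fox} R. H. Fox, \emph{A quick trip through knot theory}, in: Topology of 3-manifolds and related topics, Prentice-Hall, 1962.

\bibitem[FQ90]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gal24]{Gal} D. Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of 4-manifolds}, arXiv:2405.07928.

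\bibitem[Gom17]{Gom} R. E. Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017).

\bibitem[GS99]{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, American Mathematical Society, 1999.

\bibitem[Hel26]{Hel} S. Hellsten, \emph{Cobordism and concordance of surfaces in 4-manifolds}, arXiv:2601.22152.

\bibitem[HKM20]{HKM} M. Hughes, S. Kim and M. Miller, \emph{Isotopies of surfaces in 4-manifolds via banded unlink diagrams}, Geom. Topol. \textbf{24} (2020).

\bibitem[JZ20]{JZ} A. Juh\'asz and I. Zemke, \emph{Distinguishing slice disks using knot Floer homology}, Selecta Math. \textbf{26} (2020).

\bibitem[Kir96]{Kir} R. Kirby, \emph{Akbulut's corks and $h$-cobordisms of smooth, simply connected 4-manifolds}, Turkish J. Math. \textbf{20} (1996).

\bibitem[KS77]{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

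\bibitem[Kre01]{Kre} M. Kreck, \emph{$h$-cobordisms between 1-connected 4-manifolds}, Geom. Topol. \textbf{5} (2001).

\bibitem[Mat96]{Mat} R. Matveyev, \emph{A decomposition of smooth simply-connected $h$-cobordant 4-manifolds}, J. Differential Geom. \textbf{44} (1996).

\bibitem[Mil68]{Mil} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem[Sum71]{Sum} D. W. Sumners, \emph{Invertible knot cobordisms}, Comment. Math. Helv. \textbf{46} (1971).

\bibitem[Sun15]{Sun} N. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015).

\bibitem[Wal62]{Wal} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962).

\bibitem[Zee65]{Zee} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965).

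\bibitem[Zha26]{Zha} C. Zhang, \emph{Exotic surfaces in 4-manifolds and surface corks}, arXiv:2604.27545.

\end{thebibliography}

\end{document}
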